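\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\square$\bigskip}

\begin{document}

\title{The Cheeger constant and the spectral gap of distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koolen, Markowsky and Qiao conjectured that the Cheeger constant of a distance-regular graph is at most the smallest positive Laplacian eigenvalue $\la_1$, or at least that there are only finitely many exceptions. For valency $k\ge3$ we prove the inequality whenever $\la_1\ge\frac13$, whenever the diameter is at most 3, whenever $k\le4$, and whenever $k$ is exponentially large in the diameter. In particular, there are only finitely many exceptions of each diameter. There are also only finitely many with $\la_1\ge0.211$, and only finitely many without cycles of length 3, 5 or 7, which covers all bipartite graphs. The last statement rests on a classification of such graphs with small spectral gap.
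\end{abstract}

\section{Introduction}

Let $G$ be a connected $k$-regular graph on $n$ vertices. For a set $S$ of vertices, let $E[S,S^c]$ count the edges leaving $S$, and put $\Phi(S)=E[S,S^c]/(k|S|)$. The {\it Cheeger constant} of $G$ is
\[
h_G=\min\{\Phi(S): 0<|S|\le n/2\}.
\]
If $\theta_1$ is the second largest adjacency eigenvalue, then $\la_1=1-\theta_1/k$ is the smallest positive eigenvalue of the normalized Laplacian, and Cheeger's inequalities read $\la_1/2\le h_G\le\sqrt{\la_1(2-\la_1)}$. Koolen, Markowsky and Qiao \cite{KMQ} proposed that distance-regularity keeps $h_G$ near the lower end.

\medskip
\noindent{\bf Conjecture.} {\it Every distance-regular graph of valency $k\ge3$ satisfies $h_G\le\la_1$.}
\medskip

We have added the condition $k\ge3$, since long cycles violate the inequality. Following \cite{KMQ}, we call a graph {\it OK} if $h_G\le\la_1$. That paper shows that the following are OK: the strongly regular graphs, three classes of diameter 3, the main known families of unbounded diameter apart from the doubled Grassmann graphs with $q\le3$, and all but two graphs of valency 3 or 4. As a fallback, it conjectures that only finitely many distance-regular graphs fail to be OK. Our first result settles every specific case that was left open there.

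\begin{theorem}\label{one}
A distance-regular graph of valency $k\ge3$ and diameter $D$ is OK in each of the following cases:
\begin{itemize}
\item[(i)] $\la_1\ge\frac13$;
\item[(ii)] $D\le3$;
\item[(iii)] $k\le4$;
\item[(iv)] it is a doubled Grassmann graph or the incidence graph of a generalized polygon.
\end{itemize}
\end{theorem}

Our main result concerns the fallback conjecture.

\begin{theorem}\label{two}
There are absolute constants $k_0$ and $C$ such that every distance-regular graph of valency $k\ge k_0$ which is not OK has all of the following properties:
\begin{itemize}
\item[(i)] $\la_1<0.211$;
\item[(ii)] $k<C^D$;
\item[(iii)] it contains a triangle, or it contains no quadrangle but does contain a cycle of length 5 or 7.
\end{itemize}
\end{theorem}

For each $k\ge3$ there are only finitely many distance-regular graphs of valency $k$ \cite{BDKM}. Hence we obtain the following.

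\begin{corollary}
In each of the following classes, all but finitely many distance-regular graphs of valency at least 3 are OK: the graphs of any fixed diameter; the graphs with $\la_1\ge0.211$; the graphs of girth 4; and the graphs with no cycle of length 3, 5 or 7, in particular the bipartite graphs.
\end{corollary}

Part (iii) of Theorem \ref{two} comes from a classification.

\begin{theorem}\label{three}
Let $G$ be a triangle-free distance-regular graph with $\theta_1>0.789k$ and $k$ sufficiently large. If $G$ contains a quadrangle, or contains no cycle of length 5 or 7, then $G$ is a hypercube, a folded cube, an Odd graph or a doubled Odd graph.
\end{theorem}

We do not settle either conjecture in full. The fallback conjecture remains open for graphs with the three properties in Theorem \ref{two}. Our results also leave some individual graphs undecided, such as the flag graphs of $GH(3,3)$ and $GH(4,4)$.

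\medskip

We know of no progress on the conjecture since \cite{KMQ}; the recent paper \cite{Abiad} treats lower bounds and exact values for special families. The closest work to Theorem \ref{three} is the classification of graphs with $\theta_1=b_1-1$ and $c_2\ge2$ \cite[Thm. 4.4.11]{BCN}, and Kivva's approximate version of it for geometric graphs \cite{Kivva}. Excluding configurations by means of their Gram matrices is a method of Terwilliger and Neumaier (see \cite[Sec. 4.4]{BCN}). Cutting with a random hyperplane is due to Goemans and Williamson \cite{GW}, and was applied to bisections of regular graphs by Lyons \cite{Lyons}. Partitioning with random balls is a standard device in the theory of algorithms.

Section \ref{prelim} fixes notation. Section \ref{gap} treats graphs with large spectral gap, Section \ref{diam} graphs with small diameter, and Section \ref{tf} triangle-free graphs. Section \ref{val} deals with valency 4 and assembles the proofs of Theorems \ref{one} and \ref{two}.

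\section{Distance-regular graphs}\label{prelim}

Our general reference is \cite{BCN}. Throughout, $G$ is distance-regular with $n$ vertices, valency $k\ge3$ and diameter $D$. We write $\Ga_i(x)$ for the set of vertices at distance $i$ from $x$, and put $\Ga(x)=\Ga_1(x)$ and $k_i=|\Ga_i(x)|$. A vertex of $\Ga_i(x)$ has $c_i$, $a_i$ and $b_i$ neighbors in $\Ga_{i-1}(x)$, $\Ga_i(x)$ and $\Ga_{i+1}(x)$ respectively. The $c_i$ are nondecreasing, the $b_i$ are nonincreasing, and $k_ib_i=k_{i+1}c_{i+1}$.

We abbreviate $\theta=\theta_1$, $\la=\la_1$ and $\rho=\theta/k=1-\la$, and let $m$ be the multiplicity of $\theta$. Since $h_G\le1$, we may always assume $\la<1$. The {\it standard sequence} of $\theta$ is given by $u_0=1$ and
\begin{equation}\label{rec}
b_i(u_i-u_{i+1})=c_i(u_{i-1}-u_i)+k\la u_i\qquad(0\le i\le D).
\end{equation}
Thus $u_1=\rho$. By \cite[Sec. 4.1 and 4.4]{BCN}, this sequence changes sign exactly once,
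\[
\sum_i k_iu_i=0,\qquad \sum_i k_iu_i^2=\frac nm,
\]
and there are unit vectors $\hat x\in\mathbb R^m$, one for each vertex $x$, with
\[
\ip{\hat x}{\hat y}=u_{d(x,y)},\qquad \sum_{y\in\Ga(x)}\hat y=\theta\hat x .
\]

Let $B_j$ be a ball of radius $j<D$, and let $\bar u_j=|B_j|^{-1}\sum_{i\le j}k_iu_i$, which is positive. Multiplying (\ref{rec}) by $k_i$ and summing over $i\le j$ shows that $u_j>u_{j+1}$ and
\begin{equation}\label{ball}
\Phi(B_j)=\frac{k_jb_j}{k|B_j|}=\frac{\la\bar u_j}{u_j-u_{j+1}} .
\end{equation}
In particular $u_D<0$. We also have
\begin{equation}\label{basic}
1-u_i\le i^2\la,\qquad u_2\le\rho^2,\qquad u_i-u_{i+1}\ge\la u_i\quad(i<D).
\end{equation}
The first of these is the triangle inequality along a geodesic. The second holds because $\rho^2$ is the mean of $\ip{\hat y}{\hat y'}$ over $y,y'\in\Ga(x)$. The third follows from (\ref{rec}).

For a set $P$ of vertices, $\hat P$ denotes the mean of the vectors $\hat y$ with $y\in P$.

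\section{Graphs with large spectral gap}\label{gap}

Put $g(u)=\arcsin u-u$ and $F(\la)=\arccos(1-\la)/(\pi\la)$. The function $F$ is decreasing on $(0,1]$, because $\arccos(1-\la)$ is concave there and vanishes at 0.

\begin{lemma}\label{hyper}
Let $\rho\le\rho_0\le1$, let $\gamma=g(\rho_0)/\rho_0^2$, and define $\eta\ge0$ by
\[
\eta^2=\frac2\pi\Big(\frac\gamma m+\frac{g(1)-\gamma}n\Big).
\]
If $F(\la)+\eta\le1$, then $G$ is OK.
\end{lemma}

\pf Choose a uniformly random unit vector $v\in\mathbb R^m$, and split the vertices according to the sign $\sigma(x)$ of $\ip v{\hat x}$. Two vertices at distance $i$ are separated with probability $\arccos(u_i)/\pi$. Hence $Y=\frac1n\sum_x\sigma(x)$ satisfies
\[
\mathbb E\,Y^2=\frac2{\pi n}\sum_ik_i\arcsin u_i=\frac2{\pi n}\sum_ik_i\,g(u_i),
\]
where we used $\sum k_iu_i=0$. Now $g\le0$ on $[-1,0]$, and $g(u)/u^2$ increases on $(0,1]$. So $g(u_i)\le\gamma u_i^2$ for $i\ge1$, and therefore $\mathbb E\,Y^2\le\eta^2$.

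The smaller side has $n(1-|Y|)/2$ vertices, so at least $h_Gkn(1-|Y|)/2$ edges are cut. The expected number of cut edges is $\la F(\la)kn/2$. Thus $h_G(1-\eta)\le\la F(\la)$. \qed

\begin{proposition}\label{large}
$G$ is OK in each of the following cases:
\begin{itemize}
\item[(i)] $\la\ge\frac14$ and $m\ge60$;
\item[(ii)] $\la\ge0.211$ and $k$ is sufficiently large;
\item[(iii)] $\la\ge\frac13$, $k\ge5$ and $D\ge3$.
\end{itemize}
\end{proposition}

\pf With $\rho_0=1$ we have $\eta^2=(1-2/\pi)/m$. In case (i) this gives $\eta<0.078$, while $F(\frac14)<0.921$.

The vectors of the neighbors of a vertex form a spherical set with at most two distances in a space of dimension $m-1$. Hence $k\le(m-1)(m+2)/2$ by \cite{DGS}, and $\eta\to0$ as $k\to\infty$. As $F(0.211)<0.999$, this proves (ii).

For (iii) take $\rho_0=\frac23$, which gives $\eta^2\le0.091/m+0.274/n$. We have $m\ge3$ and $n\ge2k+2\ge12$, so $\eta<0.231$. This suffices for $\la\ge\frac38$, since $F(\frac38)<0.761$.

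Now let $\frac13\le\la<\frac38$. If $m=3$, the two-distance set above is a regular pentagon. Then $G$ is locally a pentagon, so it is the icosahedron, which has $\la>\frac12$. Hence $m\ge4$. Suppose $n\le17$. Then at most 11 vertices lie outside $B_1$, and their $u$-values sum to $-(1+k\rho)$. By the Cauchy--Schwarz inequality and $\rho>\frac58$,
\[
n/m\ge1+k\rho^2+(1+k\rho)^2/11>4.5,
\]
which is a contradiction. So $n\ge18$ and $\eta<0.195$, while $F(\frac13)<0.804$. \qed

\begin{corollary}\label{fam}
The doubled Grassmann graphs $dJ_q(2t+1,t)$ with $t\ge2$ are OK. So are the incidence graphs of $GQ(q,q)$ with $q\ge4$ and of $GH(q,q)$ with $q\ge3$.
\end{corollary}

\pf For $dJ_q(2t+1,t)$ we have
\[
\rho=\frac{\sqrt q\,(q^t-1)}{q^{t+1}-1}<\frac34,\qquad m=\frac{q^{2t+1}-q}{q-1}.
\]
So Proposition \ref{large}(i) applies unless $q=t=2$. In that case $k=7$ and $\rho<\frac23$, so (iii) applies. For $GQ(q,q)$ we have $\rho=\sqrt{2q}/(q+1)<\frac23$, and (iii) applies. For $GH(q,q)$ we have $\rho=\sqrt{3q}/(q+1)\le\frac34$ and $m=q(q+1)^2(q^2+q+1)/6\ge104$, and (i) applies. \qed

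\section{Graphs with small diameter}\label{diam}

By (\ref{ball}), a ball often comes close to the conjectured bound. A union of several balls gains a constant factor.

\begin{lemma}\label{union}
If $p=|B_j|/n\le\frac12$, then $h_G\le\frac45\,\Phi(B_j)/(1-p)$.
\end{lemma}

\pf Let $S$ be the union of $N=\lfloor1/(2p)\rfloor$ balls of radius $j$ with independent uniform centers. Then $|S|\le n/2$ and $\mathbb E|S|=n(1-(1-p)^N)$.

For adjacent $x,y$, a single ball contains $x$ but not $y$ with probability $k_jb_j/(kn)=p\,\Phi(B_j)$. So $S$ contains $x$ but not $y$ with probability at most $Np\,\Phi(B_j)(1-p)^{N-1}$. Taking expectations in $h_Gk|S|\le E[S,S^c]$ gives
\[
h_G\le\frac{\Phi(B_j)}{1-p}\cdot\frac{Np}{(1-p)^{-N}-1}.
\]
Finally, $(1-p)^{-N}-1\ge Np\,(1+\frac12(N+1)p)\ge\frac54Np$. \qed

\subsection{Graphs with diameter 3}

\begin{proposition}\label{d3}
If $D=3$ and $k\ge5$, then $G$ is OK.
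\end{proposition}

\pf By Proposition \ref{large}(iii) we may assume $\la<\frac13$. Put
\[
\xi=u_1-u_2=\la(\theta+1)/b_1 .
\]
We first show that one of the following holds:
\begin{itemize}
\item[(a)] $b_1\ge\theta+1>\frac23k$, and so $\xi\le\la$;
\item[(b)] $c_2=1$, $b_1\ge4$ and $\xi\le\frac5{12}$; moreover $b_1\ge6$ and $\xi\le\frac7{18}$ if $k\ge7$.
\end{itemize}
Suppose $\theta>b_1-1$. By a result of Terwilliger (see \cite[Thm. 4.4.3]{BCN} and \cite[Sec. 1.1]{Kivva}), either $c_2=1$ or $G$ is the icosahedron, and the latter has $\la>\frac12$. So each $\Ga(x)$ is a disjoint union of $t+1\ge2$ cliques of equal size, and $b_1=tk/(t+1)$.

If $t=1$, then $G$ is a line graph. By \cite[Thm. 4.2.16]{BCN} it is then the flag graph of a projective plane of order $q$, with $\la=(q+1-\sqrt q)/(2q)\ge\frac38$, or the line graph of a Moore graph, with $\la\ge\frac5{12}$. Hence $t\ge2$. Thus $b_1=4$ for $k=5$, $b_1\ge6$ for $k\in\{7,8\}$, and $b_1\ge\frac23k$ in general. Since $\xi=\la(k+1-k\la)/b_1\le(2k+3)/(9b_1)$, we obtain (b).

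In both cases $u_2=1-\la-\xi>0$, so (\ref{rec}) with $i=3$ gives $c_3<k\la$. As $\Phi(\Ga_3(x))=c_3/k$, we are done if $k_3\le n/2$. So assume $p=|B_2|/n<\frac12$. Write $\bar u_2=(1+R)u_2$, so that
\[
R=\frac{\la+(k+1)\xi}{u_2\,(1+k+k_2)} .
\]
Since $u_3=-p\bar u_2/(1-p)$, equation (\ref{ball}) becomes
\begin{equation}\label{b2}
\Phi(B_2)=\la\,\frac{(1-p)(1+R)}{1+pR}.
\end{equation}

We claim that $R\le\frac12$ always, and that $R\le\frac14$ if $k>6c_2$. In case (a) we have $u_2>\la$, so $R<(k+2)/(1+k+k_2)$. Here $k_2=kb_1/c_2>2k$, because $c_2\le c_3<k/3$. If $k>6c_2$, then $k_2>4k$ and $k\ge7$. Both bounds follow. In case (b) we have $u_2>\frac23-\xi$ and $k_2=kb_1$, so
\[
R\le\frac{5k+9}{3(5k+1)}\le\frac12,\qquad\mbox{and}\qquad R\le\frac{7k+13}{5(7k+1)}\le\frac14\quad\mbox{if }k\ge7 .
\]

If $p\ge\frac14$, then (\ref{b2}) and $R\le\frac12$ give $\Phi(B_2)\le\la$. If $p<\frac14$, then $k_3>3|B_2|$, and so
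\[
3c_3<k_3c_3/|B_2|=k\,\Phi(B_2)\le k\la(1+R)<k/2 .
\]
Thus $k>6c_2$ and $R\le\frac14$. Lemma \ref{union} and (\ref{b2}) now give $h_G\le\frac45(1+R)\la\le\la$. \qed

\subsection{Graphs with logarithmic diameter}

We use two known results.
\begin{itemize}
\item (Terwilliger, \cite[Thm. 4.4.3]{BCN}.) The graph induced on $\Ga(y)$ has smallest eigenvalue at least $-1-b_1/(\theta+1)$. If $\la<0.211$, this exceeds $-2.3$.
\item (Hoffman \cite{Hoffman}.) There is a constant $K\ge8$ such that every connected graph with smallest eigenvalue at least $-2.3$ and minimum valency at least $K$ is a generalized line graph.
\end{itemize}
A generalized line graph has a family of vertex sets, which we call {\it blocks}, with three properties. Every edge lies in a block. Every vertex lies in at most two blocks. Within a block, each vertex is nonadjacent to at most one other vertex.

\begin{lemma}\label{cbound}
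Suppose $\la<0.211$, $j\ge1$ and $\tau=\la u_j>0$. Then $b_j\ge k\tau/2$ and $c_{j+1}\le6K\tau^{-5}$.
\end{lemma}

\pf The bound on $b_j$ follows from (\ref{rec}). Fix a vertex $z$. For $y\in\Ga_j(z)$, call an edge inside $\Ga(y)$ {\it mixed} if it joins $\Ga_j(z)$ to $\Ga_{j+1}(z)$. We claim that $\Ga(y)$ contains at most $Kk/\tau^2$ mixed edges.

This is clear if $a_1<K$. Otherwise every component of $\Ga(y)$ is a generalized line graph. Suppose a block $Q$ contains sets $P\subseteq\Ga_j(z)$ and $P'\subseteq\Ga_{j+1}(z)$, both of size $M\ge1$. Then
\[
\tau^2\le\ip{\hat P-\hat P'}{\hat z}^2\le\|\hat P-\hat P'\|^2\le2\Big(\rho+\frac\la M\Big)-2\Big(\rho-\frac{\rho-u_2}M\Big)\le\frac4M .
\]
So $Q$ meets one of $\Ga_j(z)$, $\Ga_{j+1}(z)$ in at most $4/\tau^2$ vertices, and it contains at most $4|Q|/\tau^2$ mixed edges. Since $\sum|Q|\le2k$, the claim follows.

For $x\in\Ga_{j+1}(z)$ let $C_x=\Ga(x)\cap\Ga_j(z)$. By the claim, the sets $C_x$ together contain at most $k_jKk/\tau^2$ ordered pairs of adjacent vertices. Also $\sum_x|C_x|=k_jb_j$. So some $C_x$ induces a graph of average valency $\psi\le Kk/(b_j\tau^2)\le2K/\tau^3$. The vector $v=\hat C_x-\rho\hat x$ satisfies $\ip v{\hat z}=u_j-\rho u_{j+1}\ge\tau$. Therefore, by (\ref{basic}),
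\[
\tau^2\le\|v\|^2=\|\hat C_x\|^2-\rho^2\le u_2+\frac{(1-u_2)(1+\psi)}{c_{j+1}}-\rho^2\le\frac{2(1+\psi)}{c_{j+1}} .
\]
This gives the bound on $c_{j+1}$. \qed

\begin{proposition}\label{logd}
There is an absolute constant $C$ such that $G$ is OK whenever $k\ge C^D$.
\end{proposition}

\pf By Proposition \ref{large}(ii) we may assume $\la<0.211$. Let $j$ be the least index with $u_{j+1}<u_j/10$. It exists because $u_D<0$, and $j\ge1$. We have $u_j\ge10^{-D}$, and $\la\ge D^{-2}$ by (\ref{basic}). So $\tau=\la u_j\ge30^{-D}$. If $C$ is large enough, Lemma \ref{cbound} gives
\[
\frac{k_{i+1}}{k_i}\ge\frac{b_j}{c_{j+1}}\ge\frac{k\tau^6}{12K}\ge\frac{100}\tau\qquad(0\le i\le j).
\]
Hence $|B_j|/n\le0.01$ and $\bar u_j\le u_j+|B_{j-1}|/k_j\le1.02\,u_j$. By (\ref{ball}) and Lemma \ref{union},
\[
h_G\le\frac45\cdot\frac{1.02}{0.9\cdot0.99}\,\la<\la .
\]
\qed

\section{Triangle-free graphs}\label{tf}

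In this section we prove Theorem \ref{three}. Thus $a_1=0$, $\rho>0.789$, and $k$ is large. The implied constants below do not depend on $G$. It is important that the errors are $O(\la/k)$, since $\la$ may be very small.

\begin{lemma}\label{asym}
For each fixed $i$ we have $D>i$, $a_i+c_i=O(1)$ and $u_i=\rho^i+O(\la/k)$.
\end{lemma}

\pf Suppose that $i\ge1$ and that the estimate for $u_i$ holds, as it does for $i=1$. Then $u_i$ is bounded below by a positive constant, so $i<D$. By (\ref{rec}) and (\ref{basic}), $b_i\ge ku_i/(i+1)^2$.

Take $x,z$ at distance $i$. Let $B=\Ga(z)\cap\Ga_{i+1}(x)$, $P=\Ga(z)\setminus B$ and $v=\hat P-\hat B$. Distinct neighbors of $z$ are at distance 2, so $\|v\|^2=(1-u_2)(1/|P|+1/b_i)$. Also $\ip v{\hat x-\hat z}\ge u_i-u_{i+1}\ge\la u_i$. The Cauchy--Schwarz inequality and (\ref{basic}) give
\[
u_i^2\le8i^2\Big(\frac1{a_i+c_i}+\frac1{b_i}\Big).
\]
Hence $a_i+c_i=O(1)$, and (\ref{rec}) gives $u_{i+1}=\rho u_i+O(\la/k)$. \qed

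Suppose $d(x,z)=i\ge3$. Let $M(x,z)$ be the bipartite graph with parts $Y=\Ga(x)\cap\Ga_{i-1}(z)$ and $W=\Ga(z)\cap\Ga_{i-1}(x)$, in which $y$ and $w$ are joined when $d(y,w)=i-2$. Each part has $c_i$ vertices, and the graph is regular of valency $c_{i-1}$.

\begin{lemma}\label{sing}
Let $i\in\{3,4\}$ and $a_{i-1}=0$. Then the second largest eigenvalue $\sigma$ of $M(x,z)$, counted with multiplicity, is less than $\sqrt2$ if $i=3$, and less than $2$ if $i=4$.
\end{lemma}

\pf Since $a_{i-1}=0$, every distance between $Y$ and $W$ is $i-2$ or $i$. Let $f$ and $f'$ be unit singular vectors for $\sigma$ on $Y$ and $W$, each with sum zero. The vectors $\sum f(y)\hat y$ and $\sum f'(w)\hat w$ have squared norm $1-u_2$ and inner product $\sigma(u_{i-2}-u_i)$. So $\sigma\le\rho^{2-i}+O(1/k)$ by Lemma \ref{asym}. \qed

\subsection{Graphs with a quadrangle}

\begin{lemma}\label{rect}
If $c_2\ge2$, then $c_2=2$, $a_2=0$ and $c_3=3$.
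\end{lemma}

\pf If nonadjacent vertices $x,z$ had common neighbors $y_1,y_2,y_3$, then
\[
\|3(\hat x+\hat z)-2(\hat y_1+\hat y_2+\hat y_3)\|^2=30-72u_1+42u_2=6\la\big(5-7\rho+O(1/k)\big)
\]
would be negative. So $c_2=2$. (This step is well known; compare \cite[Thm. 4.4.6]{BCN}.)

Suppose $a_2>0$, so that there is a pentagon $v_0,\dots,v_4$. Let $w_j$ be the common neighbor of $v_{j-1}$ and $v_{j+1}$ other than $v_j$, with indices modulo 5. As $G$ is triangle-free, $w_j$ is at distance 2 from each of $v_j$, $v_{j\pm2}$ and $w_{j\pm2}$. Also $d(w_j,w_{j\pm1})\le3$.

Let $\zeta=e^{4\pi\sqrt{-1}/5}$ and $\varphi=(1+\sqrt5)/2$, and put $V=\sum\zeta^j\hat v_j$ and $V'=\sum\zeta^j\hat w_j$. Since $2\,\mathrm{Re}\,\zeta=-\varphi$ and $2\,\mathrm{Re}\,\zeta^2=1/\varphi$, we have, up to errors $O(\la/k)$,
\begin{align*}
\|V\|^2&=5(1-\varphi u_1+u_2/\varphi)=5\la(1-\rho/\varphi),\\
\|V'\|^2&\le5(1-\varphi u_3+u_2/\varphi)=5\la(1+\rho+\varphi\rho^2),\\
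\ip V{V'}&=5\varphi(u_2-u_1)=-5\la\varphi\rho .
\end{align*}
Hence $\varphi^2\rho^2\le1+\rho/\varphi^2+\rho^2-\rho^3+O(1/k)$. The left side exceeds $1.62$ and the right side is below $1.54$. So $a_2=0$.

If $d(x,z)=3$, then $M(x,z)$ is a union of cycles, and none has length 4 because $c_2=2$. If $c_3\ge4$, then it is disconnected or a single cycle of length at least 8. In both cases $\sigma\ge\sqrt2$, contrary to Lemma \ref{sing}. \qed

\begin{proposition}\label{cube}
If $c_2\ge2$, then $G$ is the $k$-cube or the folded $k$-cube.
\end{proposition}

\pf By Lemma \ref{rect} and \cite[Sec. 4.3B]{BCN}, there is a covering map $\pi$ from the $k$-cube onto $G$. We regard the vertices of the cube as subsets $S$ of $\{1,\dots,k\}$, and write $[S]$ for the vector of $\pi(S)$. Assume that $\pi$ is not injective. Let $\delta$ be the least distance between two vertices of the same fiber, and put $L=\lfloor\delta/2\rfloor$. After a translation, $\pi(\emptyset)=\pi(X)$ for some $X$ with $|X|=\delta$.

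By lifting paths we see that $\pi$ preserves all distances up to $L$. Fix $J\subset X$ with $|J|=L$. The neighbors of $J$ among the subsets of $X$ show that $c_L\ge2L$ if $\delta$ is even, and that $a_L>0$ if $\delta$ is odd. So $\delta\ge7$ by Lemma \ref{rect}.

The function $f(S)=\ip{[\emptyset]}{[S]}$ is an eigenfunction of the cube with eigenvalue $\theta$. Hence $\theta=k-2e$ for an integer $e$ with $0<e<0.1055k$, and $f$ is a polynomial of degree $e$ in the coordinates of $S$. Let $\epsilon\in\{\pm1\}^k$ be uniformly random with exactly $e$ entries equal to $-1$, and put $p_j=\mathbb E\,\epsilon_1\cdots\epsilon_j$. These normalized Krawtchouk values satisfy
\begin{equation}\label{kraw}
(k-j)p_{j+1}+jp_{j-1}=\theta p_j,\qquad p_0=1 .
\end{equation}
So do the averages of $f$ over the sets of size $j$. Thus $u_j=p_j$ for $j\le L$.

Suppose first that $L\ge e$. Then $f(S)$ and $p_{|S|}$ are polynomials of degree at most $e$ which agree for $|S|\le e$, so they agree everywhere. In particular $p_\delta=f(X)=1$, so $X$ meets every $e$-set in an even number of points. This forces $\delta=k$, and $G$ is the folded cube.

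It remains to exclude $3\le L<e$. Induction in (\ref{kraw}) gives $p_{j+1}\ge0.71p_j>0$ for $j\le e$, because $\rho-t/0.71\ge0.71(1-t)$ for $t\le0.1055$. It then gives $p_j-p_{j+1}\ge\la p_j$ in the same range. By Lemma \ref{asym} we have $p_3\ge0.48$, so
\begin{equation}\label{low}
p_L\ge0.48\cdot0.71^{L-3}.
\end{equation}
Now consider the vectors
\[
Z=\sum_{S\subseteq J}(-1)^{|S|}[S],\qquad T=\frac1{\delta-L}\sum_{i\in X\setminus J}[J\cup\{i\}]-\rho[J].
\]
Let $\mathcal A$ be the event that $\epsilon_j=-1$ for all $j\in J$. Its probability is at most $(e/k)^L=(\la/2)^L$. Therefore
\[
\|Z\|^2=\mathbb E\prod_{j\in J}(1-\epsilon_j)^2\le(2\la)^L .
\]
By (\ref{basic}) and $\delta-L\ge4$, and since $p_2\ge1-2\la$,
\[
\|T\|^2=\frac{1-u_2}{\delta-L}+u_2-\rho^2\le\frac\la2 .
\]

For $i\in X\setminus J$ we have $\ip{[S]}{[J\cup\{i\}]}=p_{L+1-|S|}$ for all $S\subseteq J$ except $S=\emptyset$. In that case the value is $p_{\delta-L-1}$, because $[\emptyset]=[X]$. Also $\ip{[S]}{[J]}=p_{L-|S|}$. Hence
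\[
\ip ZT=p_{\delta-L-1}-p_{L+1}+\mathbb E\Big[(\epsilon_i-\rho)\prod_{j\in J}(\epsilon_j-1)\Big].
\]
Given $\mathcal A$, the mean of $\epsilon_i$ lies in $[\rho,1]$. So the last term has modulus at most $\la^{L+1}$. Moreover $p_{\delta-L-1}-p_{L+1}\ge p_L-p_{L+1}\ge\la p_L$. The Cauchy--Schwarz inequality now yields
\[
p_L\le(2\la)^{(L-1)/2}+\la^L\le0.44\cdot0.65^{L-3},
\]
contradicting (\ref{low}). \qed

\subsection{Graphs without a quadrangle}

We now assume that $c_2=1$ and that $G$ has no cycle of length 3, 5 or 7. In particular $a_1=a_2=a_3=0$.

\begin{lemma}\label{girth}
$c_3\ge2$.
\end{lemma}

\pf Let $r$ be the largest index with $b_r=k-1$, and suppose $r\ge3$. Every non-backtracking walk of length at most $r+1$ is a geodesic. For $1\le i\le r$ we have $(k-1)u_{i+1}=\theta u_i-u_{i-1}$, so $u_{i+1}\ge\frac34u_i$ by induction. Hence $u_{r+1}\ge(\frac34)^{r+1}>0$, and $1\le b_{r+1}<k-1$.

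Put $j=\lfloor(r-1)/2\rfloor\ge1$. Fix a path of length $r+1-j$ starting with an edge $xy$, and extend it by $j$ steps in all $(k-1)^j$ ways. Each endpoint $z$ has $d(x,z)=r+1$ and $d(y,z)=r$. It has $k-1$ neighbors in $\Ga_{r+1}(y)$, and exactly $b_{r+1}$ of them lie in $\Ga_{r+2}(x)$. Among these $k-1$ neighbors choose $w\notin\Ga_{r+2}(x)$ and $w^*\in\Ga_{r+2}(x)$, and put $v_z=\hat w-\hat w^*$. By (\ref{basic}),
\[
\|v_z\|^2\le8\la,\qquad \ip{v_z}{\hat x-\hat y}\ge u_{r+1}-u_{r+2}\ge\la(\tfrac34)^{r+1}.
\]
For two different endpoints, the four distances between the two chosen pairs are equal, because $2j+2\le r+1$. So the $v_z$ are pairwise orthogonal. As $\|\hat x-\hat y\|^2=2\la$, Bessel's inequality gives $(k-1)^j(\frac34)^{2r+2}\le16$. Since $r\le2j+2$, this is impossible for large $k$. \qed

Let $H$ be the graph on the vertices of $G$ in which two vertices are adjacent when they are at distance 2 in $G$.

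\begin{lemma}\label{grid}
We have $c_3=c_4=2$, and $H$ is locally a $k\times(k-1)$ grid.
\end{lemma}

\pf Fix a vertex $o$. Each $w\in\Ga_2(o)$ has a unique neighbor $w^-\in\Ga(o)$. This divides $\Ga_2(o)$ into $k$ {\it rows} of size $k-1$, each of which is a clique of $H$. Let $\Delta_o$ be the graph on $\Ga_2(o)$ formed by the edges of $H$ between different rows. Each $w$ is at distance 3 from every vertex of $\Ga(o)\setminus\{w^-\}$. So in $\Delta_o$ it has exactly $c_3-1\ge1$ neighbors in each other row.

Consider the unit vectors $(\hat w-\rho\hat w^-)/\sqrt{1-\rho^2}$ for $w\in\Ga_2(o)$. Distinct vertices of $\Ga_2(o)$ are at distance 2 or 4. So by Lemma \ref{asym}, the inner product of two of these vectors is $\rho^2+O(1/k)$ if the vertices are adjacent in $\Delta_o$, and $O(1/k)$ otherwise. It follows that every induced subgraph of $\Delta_o$ on four vertices has smallest eigenvalue at least $-\rho^{-2}-O(1/k)>-1.61$. This excludes the path on four vertices, with smallest eigenvalue $-1.618\ldots$, and the quadrangle.

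A regular graph with neither of these induced subgraphs is a disjoint union of cliques. Indeed, if $abc$ is an induced path, then by regularity $a$ has a neighbor that is distinct from and not adjacent to $b$, and this vertex completes one of the two subgraphs. A clique of $\Delta_o$ meets each row at most once. Hence $c_3=2$, and $\Ga_2(o)$ is a grid in $H$.

Now let $d(x,z)=4$, and let $y',w,y,w'$ be a path in $M(x,z)$ with $y,y'\in\Ga(x)$. Then $y',w,w'\in\Ga_2(y)$. They lie in different rows, since $x$ is adjacent to neither $w$ nor $w'$, and $z$ is the only common neighbor of $w$ and $w'$. In $\Delta_y$ the vertex $w$ is adjacent to both $y'$ and $w'$, so $d(y',w')=2$. Thus $M(x,z)$ is a union of quadrangles. By Lemma \ref{sing} it is connected, so $c_4=2$. \qed

\begin{proposition}\label{odd}
$G$ is an Odd graph or a doubled Odd graph.
\end{proposition}

\pf Vertices at distance 2 in $H$ are at distance 4 in $G$, so they have $c_3c_4=4$ common neighbors in $H$. By \cite[Thm. 9.1.3]{BCN}, a connected locally grid graph with this property is a Johnson graph or a quotient of some $J(2d,d)$. The latter are locally square grids. So every component of $H$ is $J(2k-1,k-1)$.

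The maximal cliques of size $k$ in $H$ consist of a vertex $o$ together with a row of $\Ga_2(o)$. They are therefore exactly the sets $\Ga(v)$. In the Johnson graph they correspond to the $k$-subsets. Hence every component of the bipartite double of $G$ is the inclusion graph on the $(k-1)$-subsets and $k$-subsets of a $(2k-1)$-set, that is, the doubled Odd graph. This finishes the proof if $G$ is bipartite.

Otherwise $G$ is the quotient of the doubled Odd graph by an involution exchanging its two parts. Such an involution has the form $A\mapsto s(A)^c$, where $s$ is a permutation with $s^2=1$. The shortest odd closed walk through the image of $A$ has length $2k-1-|A\triangle s(A)|$. By distance-regularity, this does not depend on $A$. Since $s$ fixes some $(k-1)$-set, it fixes all of them. So $s=1$, and $G$ is the Odd graph. \qed

Propositions \ref{cube} and \ref{odd} prove Theorem \ref{three}.

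\section{Graphs with small valency}\label{val}

The two graphs of valency 4 left open in \cite{KMQ} are the incidence graph of $GH(3,3)$ and the flag graph of $GH(2,2)$. Corollary \ref{fam} covers the first. The second needs an explicit set.

\begin{proposition}\label{flag}
The flag graph of $GH(2,2)$ satisfies
\[
h_G\le\frac{25}{188}<\frac{3-\sqrt6}4=\la_1 .
\]
\end{proposition}

\pf Up to duality, the only $GH(2,2)$ is the split Cayley hexagon \cite{CT}. We use its coordinates over $\mathbb F_2$ from \cite[Sec. 3.5.1]{VM}, writing $t$ in place of the coordinate called $k$ there. Points are written in round brackets and lines in square brackets. Consecutive elements of the chain
\begin{gather*}
(a,l,a',l',a''),\ [a,l,a',l'],\ (a,l,a'),\ [a,l],\ (a),\ [\infty],\\
(\infty),\ [t],\ (t,b),\ [t,b,t'],\ (t,b,t',b'),\ [t,b,t',b',t'']
\end{gather*}
are incident. The only further incidences are these: for each $a$, the line $[t,b,t',b',t'']$ contains exactly one point $(a,l,a',l',a'')$, and this point satisfies $b'=a^2t+a'+2aa''$. Over $\mathbb F_2$ this says $a'=b'+at$.

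Let $P$ consist of the 29 points of the forms
\[
(\infty),\quad(a),\quad(0,b),\quad(a,l,0),\quad(0,b,t',0),\quad(a,l,0,l',a'').
\]
The line $[1]$ and the 16 lines $[1,b,t',b',t'']$ contain one point of $P$ each. The 8 lines $[a,l]$ and $[0,b,t']$ contain two each. Every other line is contained in $P$ or disjoint from it.

Start with the 87 flags whose point lies in $P$. On seven of the eight lines meeting $P$ twice, add the third flag. This gives a set $S$ of 94 of the 189 flags. Every edge of the flag graph lies in exactly one triangle, formed by the flags on a point or on a line. The triangles split by $S$ belong to 18 lines and 7 points, and each contributes two boundary edges. So $\Phi(S)=50/(4\cdot94)$. \qed

\noindent{\bf Proof of Theorem \ref{one}:} Part (iii) follows from \cite[Sec. 6]{KMQ}, Corollary \ref{fam} and Proposition \ref{flag}. Complete graphs have $\la_1>1$, and strongly regular graphs are OK by \cite[Prop. 1]{KMQ}. So we may assume $k\ge5$ and $D\ge3$. Then (i) is Proposition \ref{large}(iii), and (ii) is Proposition \ref{d3}. Part (iv) follows from (ii) and Corollary \ref{fam}, since by the Feit--Higman theorem the incidence graphs in question have $D\in\{2,3,4,6\}$. \qed

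\noindent{\bf Proof of Theorem \ref{two}:} Parts (i) and (ii) are Propositions \ref{large}(ii) and \ref{logd}. Part (iii) follows from (i) and Theorem \ref{three}, because the four families listed there are OK by \cite[Sec. 3]{KMQ}. \qed

\end{document}
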